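\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue!45!black,citecolor=blue!45!black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\TCl}{T_{\mathrm{Cl}}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}

\title[Two intersections of Clifford tori from curves on the sphere]
{Two intersections of Clifford tori\\ from curves on the sphere}
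\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gong showed that the Clifford tori in the monotone $S^2\times S^2$ and in
$\CP^2$ have Hamiltonian images that meet them in just two points, with a common
tangent plane at each. We give a short proof of both results. The tori are
written down in action--angle coordinates, and in the product case the count
comes down to the equation $\cos q_1=\cos(q_1-q_2)$. No critical points have to
be merged.
\end{abstract}
\maketitle

\section{Introduction and main results}

How few points can a closed Lagrangian submanifold $L$ share with a Hamiltonian
image of itself? The question goes back to Arnol'd \cite{Arnold65}. Suppose that
$L$ is the fixed set of an anti-symplectic involution of a closed symplectic
manifold. The Arnol'd--Givental conjecture, now a theorem of Bai, Shelukhin, Wang
and Xu \cite{BSWX}, says that a transverse intersection has at least
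$\dim H_*(L;\Z/2)$ points. Without transversality, cup-length bounds are known
for zero sections of cotangent bundles \cite{Hofer85,LS}, for relatively
aspherical Lagrangians \cite{Floer89,Hofer88}, and for
$\mathbb{RP}^n\subset\CP^n$ \cite{Givental90}.

Such bounds do not hold in general. Jiao \cite{Jiao} found a Hamiltonian
diffeomorphism of $S^2\times S^2$ with two fixed points; higher-dimensional
counterexamples to the degenerate fixed point conjecture are given in
\cite{OpenAI,BK,JY}. Adapting Jiao's method, Gong \cite{Gong26} proved the two
theorems below. (Jiao reports that Abouzaid and Shelukhin have independently
considered the Lagrangian question.) The statements are Gong's, and the purpose
of this note is to give them a simpler proof.

Let $S^2\subset\R^3$ be the unit sphere with its area form $\omega_{S^2}$ of
total area $4\pi$, and let $E\subset S^2$ be the equator. Put
\[
 (M,\omega)=(S^2\times S^2,\ \omega_{S^2}\oplus\omega_{S^2}),\qquad L=E\times E.
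\]
The flow $\varphi_H^t$ of a Hamiltonian $H$ is generated by the vector field with
$\iota_{X_{H_t}}\omega=\dd H_t$, and $\Ham$ denotes the group of time-one maps.

\begin{theorem}[{\cite[Theorem~1.1]{Gong26}}]\label{thm:main}
For some $H\in C^\infty(\R/\Z\times M,\R)$, the set $L\cap\varphi_H^1(L)$
consists of exactly two points. At each of them $L$ and $\varphi_H^1(L)$ have the
same tangent plane. In particular, both points are isolated and nontransverse.
\end{theorem}

Reflecting both factors in the equatorial plane gives an anti-symplectic
involution with fixed set $L$. So the Arnol'd--Givental bound, which is four
here, fails for degenerate intersections, and so does the cup-length bound three.

The second theorem is about the torus
$\TCl=\{[z_0:z_1:z_2]:|z_0|=|z_1|=|z_2|\}$ in $\CP^2$ with the Fubini--Study form
$\omega_{\mathrm{FS}}$, scaled so that a line has area $2\pi$.

\begin{theorem}[{\cite[Theorem~1.2]{Gong26}}]\label{thm:cp2}
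For some $H\in C^\infty(\R/\Z\times\CP^2,\R)$, the set
$\TCl\cap\varphi_H^1(\TCl)$ consists of exactly two points, and the two tori have
the same tangent plane at each.
\end{theorem}

In both cases two is the least possible number, by the lower bounds of
\cite{Gong21}; see \cite[Corollary~1.3]{Gong26}.

\subsection*{Idea of the proof}

The proof in \cite{Gong26} starts from four transverse intersections and merges
them in pairs, in the manner of Takens \cite{Takens68} and Jiao \cite{Jiao}. On
$S^2\times S^2$ this requires a radial Hamiltonian with a small parameter,
cotangent coordinates near the antidiagonal, a rescaling limit, a normal form
along a level arc, and a correction leading from the limit back to the actual
torus. We use none of these steps. We move both tori and write down their final
positions directly.

Let $q_i$ be the longitude and $p_i$ the height on the $i$-th sphere, and fix
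$\pi/4<h<1$. The torus $A=\{p_1=-p_2=h\cos(q_1-q_2)\}$ is the graph of an exact
one-form over $L$, and the curve $C=\{p=h\cos q\}$ bisects the area of $S^2$. If
$D$ is another simple closed curve bisecting the area, then $A$ and $C\times D$
are both Hamiltonian images of $L$. The set $A\cap(C\times S^2)$ projects to the
second sphere as the segment $\{q=0,\ |p|\le h\}$ together with the arcs
$p=\pm h\cos(q/2)$, $|q|\le\pi$; see Figure~\ref{fig:oval}. The arcs enclose area
$8h>2\pi$. There is therefore room between them for an oval $D$ of area $2\pi$
that meets this set only at the two ends of the segment. Each end has a single
preimage, and these are the two intersection points.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=1.35cm,y=1.6cm]
 \draw[gray] (-3.1416,-1) rectangle (3.1416,1);
 \draw[thick] plot[domain=-3.1416:3.1416,samples=80]
   (\x,{0.9*cos(deg((\x)/2))});
 \draw[thick] plot[domain=-3.1416:3.1416,samples=80]
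   (\x,{-0.9*cos(deg((\x)/2))});
 \draw[thick] (0,-0.9) -- (0,0.9);
 \draw[thick,blue,dashed] plot[domain=-2.375:2.375,samples=160]
   (\x,{sqrt(abs(0.405*(1+cos(deg(\x)))-0.02*(\x)*(\x)))});
 \draw[thick,blue,dashed] plot[domain=-2.375:2.375,samples=160]
   (\x,{-sqrt(abs(0.405*(1+cos(deg(\x)))-0.02*(\x)*(\x)))});
 \fill (0,0.9) circle (2pt);
 \fill (0,-0.9) circle (2pt);
 \node[blue] at (2.1,0) {$D$};
 \node[below] at (-3.1416,-1) {$q=-\pi$};
 \node[below] at (3.1416,-1) {$q=\pi$};
 \node[left] at (-3.1416,1) {$p=1$};
\end{tikzpicture}
\caption{The second sphere in longitude and height, with the projection of
$A\cap(C\times S^2)$ (solid) and the oval $D$ (dashed).}
\label{fig:oval}
\end{figure}

The configuration is a variant of a classical one. With the curve
$\{p=-h\cos q\}$ in place of $D$, the intersections would be the three critical
points of $\sin(q_1-q_2)-\sin q_1+\sin q_2$, the familiar function on the torus
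with a maximum, a minimum and a monkey saddle. Three is the minimum inside the
cotangent bundle. We can do better because the isotopy from $E$ to $D$ passes
over a pole.

The tools are standard. Graph shears (Lemma~\ref{lem:shear}) are also used in
\cite{Gong26}. For $\CP^2$ we lift a curve and an isotopy from a reduced sphere,
as in \cite{EP} and \cite[\S3]{AM}. The only symplectic result we quote, apart
from action--angle coordinates and reduction, is Lemma~\ref{lem:equator} on
curves in a two-sphere.

\section*{AI disclosure}
This note was written by an AI system.

\section{Canonical coordinates and two elementary isotopies}

Write $\T=\R/2\pi\Z$. Longitude $q$ and height $p$ identify the complement of the
poles in $S^2$ with $\T\times(-1,1)$, and $\omega_{S^2}=\dd q\wedge\dd p$ there.
Hence $M$ contains $\T^2\times(-1,1)^2$ as an open set, on which
\begin{equation}\label{eq:canonical}
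 \omega=\dd q_1\wedge\dd p_1+\dd q_2\wedge\dd p_2
\end{equation}
and $L=\{p_1=p_2=0\}$. For $F\in C^\infty(\T^2)$, define the \emph{shear}
$\sigma_F(q,p)=(q,p+\nabla F(q))$ of $\T^2\times\R^2$.

\begin{lemma}\label{lem:shear}
Let $P\subset\R^2$ be open and convex, and let $(X,\omega)$ be a closed
symplectic manifold containing $\T^2\times P$ as an open set on which
\eqref{eq:canonical} holds. If $Y$ is compact and both $Y$ and $\sigma_F(Y)$ lie
in $\T^2\times P$, then some element of $\Ham(X,\omega)$ agrees with $\sigma_F$
on $Y$.
\end{lemma}

\begin{proof}
By convexity, the compact set $\bigcup_{0\le t\le1}\sigma_{tF}(Y)$ lies in
$\T^2\times P$. Choose $\chi\in C_c^\infty(\T^2\times P)$ equal to one near this
set. There Hamilton's equations for $-\chi(q,p)F(q)$ read $\dot q=0$,
$\dot p=\nabla F(q)$, so the time-one map is $\sigma_F$ on $Y$.
\end{proof}

The second lemma is a classical fact about surfaces. A proof can be found in
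\cite[Appendix~A]{AS}.

\begin{lemma}\label{lem:equator}
In a two-sphere with an area form, any two smoothly embedded closed discs of
equal area are related by a Hamiltonian diffeomorphism. In particular, so are any
two smooth simple closed curves that bisect the area.
\end{lemma}

\section{Two tori with two intersections}\label{sec:tori}

Fix $g\in C^\infty(\T)$ such that
\begin{equation}\label{eq:g}
 g(-t)=g(t),\qquad g(t+\pi)=-g(t),\qquad g'<0\ \text{ on }(0,\pi),\qquad
 \int_0^{\pi/2}g(t)\,\dd t>\frac\pi4 .
\end{equation}
For Theorem~\ref{thm:main} we take $g(t)=\frac9{10}\cos t$; another choice is
needed only for $\CP^2$. Put $h=g(0)$. Then $|g|\le h$, with equality only at $0$
and $\pi$. Also $g(\pi/2)=0$ and $g'(0)=g'(\pi)=0$. Since $g$ has mean zero, it
has a primitive $G\in C^\infty(\T)$.

\begin{lemma}\label{lem:oval}
There is $\lambda>0$ for which
\begin{equation}\label{eq:D}
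 D=\{(q,p):\ |q|\le\pi,\ \ p^2+\lambda q^2=g(q/2)^2\}
\end{equation}
is a smooth simple closed curve in $(-\pi,\pi)\times[-h,h]$ enclosing area
$2\pi$. Its tangent lines at $(0,\pm h)$ are horizontal.
\end{lemma}

\begin{proof}
For $\lambda>0$ the even function $u_\lambda(q)=g(q/2)^2-\lambda q^2$ has
negative derivative on $(0,\pi]$, and $u_\lambda(0)=h^2>0>u_\lambda(\pi)$. It
thus has exactly two zeros in $[-\pi,\pi]$, both simple and interior. So
$D=\{p^2=u_\lambda(q)\}$ is a smooth simple closed curve in
$(-\pi,\pi)\times[-h,h]$, with horizontal tangents over $q=0$. It encloses the
area
\[
 S(\lambda)=2\int_{-\pi}^{\pi}\sqrt{\max(u_\lambda(q),0)}\,\dd q .
\]
By dominated convergence, $S$ is continuous on $[0,\infty)$ and tends to zero at
infinity. As $S(0)=8\int_0^{\pi/2}g>2\pi$, it takes the value $2\pi$ at some
$\lambda>0$.
\end{proof}

Regard $D$ as a curve in $\T\times\R$, and define two tori in $\T^2\times\R^2$:
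\begin{equation}\label{eq:AB}
 A=\{p_1=-p_2=g(q_1-q_2)\},\qquad
 B=\{p_1=g(q_1),\ (q_2,p_2)\in D\}.
\end{equation}

\begin{proposition}\label{prop:two}
The set $A\cap B$ consists of the two points
\[
 (q_1,q_2,p_1,p_2)=(0,0,h,-h)\quad\text{and}\quad(\pi,0,-h,h).
\]
At each of them, both tori have tangent plane $\{\dd p_1=\dd p_2=0\}$.
\end{proposition}

\begin{proof}
Take a point of $A\cap B$, and represent $q_2$ in $(-\pi,\pi)$. Then
\[
 g(q_1)=g(q_1-q_2)=-p_2 .
\]
Since $g$ is even and injective on $[0,\pi]$, we have $q_1-q_2\equiv\pm q_1$
modulo $2\pi$. So either $q_2=0$, or $q_1\equiv q_2/2$ modulo $\pi$. In the
second case $p_2^2=g(q_1)^2=g(q_2/2)^2$, and \eqref{eq:D} gives
$\lambda q_2^2=0$. Thus $q_2=0$ in both cases. Now \eqref{eq:D} gives
$|g(q_1)|=|p_2|=h$, so $q_1$ is $0$ or $\pi$. This leaves the two listed points,
and they do lie on both tori. The statement about tangent planes follows from
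$g'(0)=g'(\pi)=0$ and the last assertion of Lemma~\ref{lem:oval}.
\end{proof}

\section{Hamiltonian realization and proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $g(t)=\frac9{10}\cos t$, which satisfies \eqref{eq:g} because
$\frac9{10}>\frac\pi4$. Since $h<1$, the curve $D$ lies in $S^2$, and the tori
$A$, $B$ and $E\times D$ lie in $\T^2\times(-1,1)^2\subset M$. The curve $D$
bounds a disc of area $2\pi$, so Lemma~\ref{lem:equator} provides
$\psi\in\Ham(S^2)$ with $\psi(E)=D$. By \eqref{eq:AB},
\[
 A=\sigma_{G(q_1-q_2)}(L),\qquad B=\sigma_{G(q_1)}(E\times D).
\]
Lemma~\ref{lem:shear} therefore gives $\alpha,\beta\in\Ham(M,\omega)$ with
$\alpha(L)=A$ and $\beta(E\times D)=B$. Set
\begin{equation}\label{eq:phi}
 \phi=\alpha^{-1}\circ\beta\circ(\id\times\psi)\in\Ham(M,\omega).
\end{equation}
The diffeomorphism $\alpha$ carries the pair $(L,\phi(L))$ to the pair $(A,B)$.
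By Proposition~\ref{prop:two}, $L$ and $\phi(L)$ meet in exactly two points and
have the same tangent plane at each.

Finally, write $\phi=\varphi_K^1$, and choose a smooth $b:[0,1]\to[0,1]$ equal to
$0$ near $0$ and to $1$ near $1$. Then $H_t=b'(t)K_{b(t)}$ vanishes for $t$ near
$0$ and $1$, so it defines a smooth function on $\R/\Z\times M$, and
$\varphi_H^1=\phi$.
\end{proof}

\section{The Clifford torus in \texorpdfstring{$\CP^2$}{CP2}}

The same pair $(A,B)$ serves in $\CP^2$, after a common shear that moves it into
the moment triangle. We work with $\omega=3\omega_{\mathrm{FS}}$, which has the
same Hamiltonian diffeomorphisms as $\omega_{\mathrm{FS}}$. The usual
action--angle coordinates
\[
 q_j=\arg(z_j/z_0),\qquad p_j=1-\frac{3|z_j|^2}{|z_0|^2+|z_1|^2+|z_2|^2}
 \qquad(j=1,2)
\]
identify $\{z_0z_1z_2\ne0\}$ with $\T^2\times\Delta$, where
\[
 \Delta=\{p_1<1,\ p_2<1,\ p_1+p_2>-1\}.
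\]
In these coordinates \eqref{eq:canonical} holds and $\TCl=\{p_1=p_2=0\}$.

Take $g(t)=\frac35\tanh(N\cos t)$ with $N$ large. The first three conditions in
\eqref{eq:g} are clear, and the last holds because the integral tends to
$3\pi/10$ as $N\to\infty$. Now $h<\frac35$. Let $G$, $D$, $A$, $B$ be as in
Section~\ref{sec:tori} for this $g$.

\begin{lemma}\label{lem:lift}
The torus $B_0=\{p_1=0,\ (q_2,p_2)\in D\}$ is a Hamiltonian image of $\TCl$.
\end{lemma}

\begin{proof}
The function $p_1$ is smooth on $\CP^2$ and generates the circle action that
rotates $z_1$. This action is free on
$Z=\{p_1=0\}=\{2|z_1|^2=|z_0|^2+|z_2|^2\}$, with quotient map
\[
 \pr:Z\to\Sigma=\CP^1,\qquad [z_0:z_1:z_2]\mapsto[z_0:z_2].
\]
The reduced area form $\omega_\Sigma$ is defined by
$\pr^*\omega_\Sigma=\omega|_{TZ}$. Away from two points, $\Sigma$ has coordinates
$(q_2,p_2)\in\T\times(-1,1)$, in which $\omega_\Sigma=\dd q_2\wedge\dd p_2$. So
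$\{p_2=0\}$ and $D$ both bisect the area of $\Sigma$. By Lemma~\ref{lem:equator},
the time-one map of some Hamiltonian $K_t$ on $\Sigma$ takes the first curve to
the second.

Extend $K_t\circ\pr$ smoothly from $Z$ to a Hamiltonian $\widetilde K_t$ on
$\CP^2$. It is constant on the circle orbits in $Z$, so $X_{\widetilde K_t}$ is
tangent to $Z$. The identity $\pr^*\omega_\Sigma=\omega|_{TZ}$ then shows that
this field projects to $X_{K_t}$. Hence $\varphi^1_{\widetilde K}$ maps
$\TCl=\pr^{-1}\{p_2=0\}$ onto $\pr^{-1}(D)=B_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cp2}]
Apply the shear $\sigma_{-G(q_1)/2}$ to $A$ and $B$. Their images are
\begin{align*}
 A'&=\{p_1=g(q_1-q_2)-\tfrac12g(q_1),\ \ p_2=-g(q_1-q_2)\}
    =\sigma_{G(q_1-q_2)-G(q_1)/2}(\TCl),\\
 B'&=\{p_1=\tfrac12g(q_1),\ \ (q_2,p_2)\in D\}=\sigma_{G(q_1)/2}(B_0).
\end{align*}
On $A'$ and on $B'$, each of $|p_1|$, $|p_2|$ and $|p_1+p_2|$ is at most
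$\frac32h<1$. Both tori thus lie in $\T^2\times\Delta$. By
Lemmas~\ref{lem:shear} and~\ref{lem:lift}, there are $\alpha,\beta\in\Ham(\CP^2)$
with $\alpha(\TCl)=A'$ and $\beta(\TCl)=B'$. A shear is a diffeomorphism of
$\T^2\times\R^2$, so by Proposition~\ref{prop:two} the tori $A'$ and $B'$ meet in
exactly two points, with equal tangent planes. The same is then true of $\TCl$
and $\alpha^{-1}\beta(\TCl)$. The Hamiltonian is made periodic as in
Section~\ref{sec:main}.
\end{proof}

\section{Transverse perturbations}

We return to $M$ and $g(t)=h\cos t$, $h=\frac9{10}$. The formulas above also
recover the two supplementary facts obtained in \cite{Gong26}. The first is
\cite[Proposition~8.1]{Gong26}.

\begin{proposition}
The map $\phi$ in \eqref{eq:phi} is a $C^\infty$-limit of Hamiltonian
diffeomorphisms $\phi_\eps$ for which $\phi_\eps(L)$ meets $L$ transversely in
exactly four points.
\end{proposition}

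\begin{proof}
The maps $\alpha$ and $\beta$ in \eqref{eq:phi} are the time-one maps of flows
built in Lemma~\ref{lem:shear}. Define $\phi_\eps$ by running both flows for time
$1+\eps$, where $\eps>0$ is so small that the relevant trajectories stay where
the cutoffs equal one. This replaces $g$ by $(1+\eps)g$ in \eqref{eq:AB} and
leaves $D$ unchanged.

As in Proposition~\ref{prop:two}, an intersection point has $q_2=0$ or
$p_2^2=(1+\eps)^2g(q_2/2)^2$. The second case now contradicts \eqref{eq:D}. In
the first, $\cos q_1=\pm1/(1+\eps)$, which gives four points. At each of them
$c=(1+\eps)g'(q_1)\neq0$, and the tangent planes
\[
 \{\dd p_1=-\dd p_2=c(\dd q_1-\dd q_2)\},\qquad
 \{\dd p_1=c\,\dd q_1,\ \dd p_2=0\}
\]
meet only in zero.
\end{proof}

\begin{remark}
The second fact is the type of the singularity. Near $(0,0,h,-h)$ both $A$ and
$B$ are graphs of differentials, and the difference of their potentials is
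\[
 h\sin(q_1-q_2)-h\sin q_1+\int_0^{q_2}\sqrt{u_\lambda(s)}\,\dd s
 =\frac h2\,q_2\Bigl(\bigl(q_1-\tfrac12q_2\bigr)^2
   -\frac{\lambda}{3h^2}\,q_2^2\Bigr)+O(|q|^5).
\]
The cubic term has three distinct real linear factors, so this is a $D_4^-$
singularity \cite{Arnold72}, as in Gong's example. The map
$(q_1,q_2,p)\mapsto(q_1+\pi,q_2,-p)$ preserves $A$ and $B$ and exchanges the two
intersection points, so the other point has the same type.
\end{remark}

\end{document}
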